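# Stability map of deeply annealed hard sphere glasses beyond replica symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** The densities and shear strains at which an infinite-dimensional hard sphere glass remains solid have been mapped numerically within the replica symmetric (RS) ansatz [A. Altieri and F. Zamponi, Phys. Rev. E **100**, 032140 (2019)]. That ansatz is unstable along the whole shear jamming line and where this line meets the yielding line. We derive bounds on the state following entropy that hold at every preparation density $\widehat\varphi_g$ and for any number of steps of replica symmetry breaking. At large $\widehat\varphi_g$ the bounds close, and give the melting point, the shear yielding line and the shear jamming line in explicit form. The density separating yielding from jamming is $\widehat\varphi_c\simeq\log\log\widehat\varphi_g$, whereas the RS equations give $2\log\widehat\varphi_g$. Both diverge, so the maximum $\widehat\varphi_c\approx 11$ reported earlier is only a local one.

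## I. Introduction

A hard sphere glass can stop being a solid in several ways. It melts if it is decompressed and jams if it is compressed. Under shear it either yields or jams, depending on its density. Where these events occur depends on how well the glass was annealed.

In infinite dimensions they can all be studied by state following, which uses the Franz-Parisi potential [1,2]. A configuration equilibrated at density $\widehat\varphi_g$ serves as a reference, and one computes the entropy of a compressed and strained copy kept close to it [3]. Urbani and Zamponi found in this way a shear yielding line and a shear jamming line, which meet at a critical density $\widehat\varphi_c$ [4]. Altieri and Zamponi completed this stability map and followed its dependence on $\widehat\varphi_g$ [5]. They observed a maximum $\widehat\varphi_c\approx11$, which they proposed as a lower bound on the highest density allowing steady flow. Simulations in three dimensions give qualitatively similar maps [6,7]; see Ref. [8] for a review.

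The maps of Refs. [4,5] are numerical solutions of the RS equations. The shear jamming line and the critical point lie in a region with replica symmetry breaking (RSB), and Ref. [5] leaves the effect of RSB on the map as an open problem. Rainone and Urbani derived the full RSB equations and solved them numerically for pure compression and for shear at the preparation density [9]. Recent progress on these equations concerns the jamming exponents [10]. To our knowledge, the map itself has not been obtained beyond the RS level at any preparation density.

In this paper we obtain it, to leading order, for deeply annealed glasses. Instead of solving the RSB equations, we bound the entropy uniformly over all Parisi order parameters. We find that RS is asymptotically correct on the yielding line, but that it overestimates $\widehat\varphi_c$ exponentially.

A similar logarithmic threshold is known in two other settings. The glass close packing density of hard spheres grows as $\log d$ [11]. The capacity of the spherical perceptron at large negative margin has a logarithmic prefactor that RS misses [12], and the upper bound there [12,13] corresponds to the one-step trial function we use in Sec. III B. Monotonicity properties of the Parisi functional, in the spirit of Sec. III A, were studied by Panchenko [14].

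Our starting point is the replica expression for the entropy, with the usual prescription for extremizing it. We take both from the literature and do not prove them for the particle system. No further ansatz is made.

Section II recalls this expression. Section III derives criteria for jamming and yielding at arbitrary $\widehat\varphi_g$. Section IV obtains the map at large $\widehat\varphi_g$ and compares it with the RS prediction. Section V discusses consequences and open questions.

## II. State following with broken replica symmetry

We consider identical hard spheres in dimension $d\to\infty$, with scaled packing fraction $\widehat\varphi=2^d\varphi/d$. The glass is prepared at $\widehat\varphi_g$ and brought to density $\widehat\varphi$ and strain $\gamma$. Its scaled mean square displacement from the reference is $\Delta_r$. We write

$$\Lambda=\log\widehat\varphi_g,\qquad L=\log(\widehat\varphi_g/\widehat\varphi),\qquad T=2\Delta_r .$$

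Below, $\zeta$ and $Z$ are independent standard Gaussian variables, and $\Phi$ is their distribution function. The letters $c$ and $C$ denote positive constants.

As in Ref. [5], let

$$q(t;h)=\Phi\Big(\frac{h+t/2}{\sqrt t}\Big),\qquad q_\gamma(t;h)=\mathbb E\,q(t+\gamma^2\zeta^2;h).$$

We use the shifted function

$$w_t(y)=q_\gamma(t;y-L)=\mathbb P(\xi_t\ge L-y), \tag{1}$$

where $\xi_t=D/2+\sqrt D\,Z$ with $D=t+\gamma^2\zeta^2$, and we set $w=w_0$. This function increases with $y$. For $y<L$ it also increases with $t$ and $\gamma$. A shift of $y$ followed by a shift of $Z$ gives, for any function $F$,

$$\int dy\,e^yw_t(y)\,\mathbb E F\big(y+\tfrac u2+\sqrt u Z\big)=\int dy\,e^yw_{t+u}(y)F(y). \tag{2}$$

We describe the Parisi order parameter $\Delta(x)\le T$ by its inverse $x(t)$. This is a nonincreasing step function with values in $[0,1]$ and any number of steps. It equals 1 below $\Delta_M=\Delta(1)>0$ and vanishes between $\Delta_m=\Delta(0)$ and $T$. Full RSB profiles are limits of such functions. Let $G(t)=\int_0^tx(u)du$, and let $f(t,h)$ solve

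$$\partial_tf=\tfrac12\big(f''+x(t)f'^2\big),\qquad f(t,h)=\ell(t,h)\equiv\log\Phi(h/\sqrt t)\quad\text{for }t\le\Delta_M. \tag{3}$$

On a step where $x=m$, this means $f(t+u,h)=m^{-1}\log\mathbb E\,e^{mf(t,h+\sqrt uZ)}$, which is a plain average if $m=0$.

For an equilibrium reference, the entropy per degree of freedom is [2,9]

$$2s_g=\log\frac{\pi eG(\Delta_m)}{d^2}-\int_0^1\frac{dx}{x^2}\log\frac{G(\Delta(x))}{G(\Delta_m)}+\frac{T-\Delta_m}{G(\Delta_m)}+\widehat\varphi\int dy\,e^yw_{T-\Delta_m}(y)f\big(\Delta_m,y+\tfrac{\Delta_m}2\big).$$

An integration by parts puts the first three terms in Crisanti-Sommers form [15]. Applying Eq. (2) to the last term, we get $2s_g=\log(\pi e/d^2)+S[x;T]$, with

$$S[x;T]=\log T+\int_0^Tdt\Big(\frac1{G(t)}-\frac1t\Big)+U,\qquad U=\widehat\varphi\int dy\,e^yw(y)f\big(T,y+\tfrac T2\big). \tag{4}$$

A single jump of $x$ from 1 to 0 at $t=\Delta$ reproduces the RS entropy of Ref. [5]. The Franz-Parisi entropy is given by the Parisi prescription,

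$$S(T)=\inf_xS[x;T]. \tag{5}$$

We call $T$ *allowed* if $S(T)>-\infty$.

The liquid lies at $T\to\infty$, and a glass is a maximum of $S$ separated from it by a barrier. We therefore say that **a glass exists** if $S(T_1)>S(T_2)$ for some $T_1<T_2$. Because $S$ is upper semicontinuous and tends to $-\infty$ as $T\to0$, it then has a maximum in $(0,T_2)$. The glass *jams* if it is lost because the allowed set containing it closes. It *yields*, or melts at $\gamma=0$, if the barrier disappears while its entropy stays finite.

A central role is played by

$$Q(T)=\int dy\,e^yw_{T-t}(y)\,[1-q(t;y)]. \tag{6}$$

By Eq. (2), this does not depend on $t\in[0,T]$. Taking $t=0$ shows that $0\le Q\le1$ and that $Q$ depends on $(T,\gamma)$ through an average over $T+\gamma^2\zeta^2$. Now take $t=T$, use $\partial_Tq=(q''+q')/2$, and integrate by parts. This gives

$$Q'(T)=\frac12\int dw(y)\,e^yq'(T;y)=\mathbb E\,\psi(T+\gamma^2\zeta^2),\qquad \psi(D)=\frac{e^{-(D-2L)^2/8D}}{\sqrt{8\pi D}}. \tag{7}$$

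For $L\ge0$, $\psi$ is a probability density and $Q(T)=\mathbb E\int_0^{T+\gamma^2\zeta^2}\psi$.

The measure $dw$ is the law of $L-\xi_0$. For $\gamma>0$, integration over $\zeta$ gives the density of $\xi_0$ in terms of a Bessel function:

$$\rho(\xi)=\frac{e^{\xi/2}}{\pi\gamma}K_0(\kappa|\xi|),\qquad \kappa=\sqrt{1/4+1/\gamma^2}. \tag{8}$$

It decreases for $\xi>0$, because $e^zK_0(z)$ decreases and $\kappa\ge1/2$.

## III. Phase transitions

This section holds at every preparation density and for every order parameter.

### A. A comparison inequality

Let $k(t)=t/G(t)$. We claim that

$$0\le f'(t,h)\le k(t)\,\ell'(t,h),\qquad f(t,h)\ge k(t)\,\ell(t,h). \tag{9}$$

Each step of the recursion keeps $f$ increasing, with $f\to0$ as $h\to\infty$. It keeps $f$ concave, by Prékopa's theorem that convolutions of log-concave functions are log-concave [16]. It also preserves $f''\ge-1/\Delta_M$, because the new $f''$ is an average of the old one plus $m$ times a variance. Hence $f'$ grows at most linearly.

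The derivative obeys $\partial_tf'=\frac12f'''+xf'f''$. Set $F=k\ell'$. Using $\dot k=(1-xk)/G$ and $\partial_t\ell'=\frac12\ell'''+\ell'\ell''$, we find

$$\partial_tF-\tfrac12F''-xFF'=\frac{1-xk}{G}\,\ell'\,(1+t\ell'')\ge0 .$$

Here $xk\le1$ because $x$ is nonincreasing, and $1+t\ell''\ge0$ because it is the variance of a truncated standard Gaussian.

The difference $E=f'-F$ vanishes at $t=\Delta_M$ and satisfies

$$\partial_tE\le\tfrac12E''+xf'E'+xF'E .$$

Both $E$ and the drift $xf'$ grow at most linearly in $h$, and the coefficient $xF'$ is bounded and nonpositive. The parabolic maximum principle on the line holds under these conditions [17]. Applied on each step, it gives $E\le0$. This is the first inequality in Eq. (9), and integrating it from $h$ to $\infty$ gives the second.

Jensen's inequality gives $f(T,h)\ge\mathbb Ef(t,h+\sqrt{T-t}\,Z)$. Together with Eqs. (9) and (2), it shows that for every $t\in(0,T]$

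$$U\ge-\widehat\varphi\,\frac{t\,I(t)}{G(t)},\qquad I(t)=-\int dy\,e^yw_{T-t}(y)\log q(t;y). \tag{10}$$

The function $I$ is the RS interaction term and does not depend on $x$.

### B. Jamming

*Allowed distances.* For any $t_*\in(0,T)$,

$$\int_{t_*}^T\frac{dt}{t\,I(t)}\ge\widehat\varphi\quad\Longrightarrow\quad S(T)\ge\log t_* . \tag{11}$$

Indeed, Eq. (10) reads $1/G(t)\ge|U|/[\widehat\varphi\,tI(t)]$. Integrating gives $\int_{t_*}^Tdt/G\ge|U|$. We insert this in Eq. (4) and use $G(t)\le t$ on $(0,t_*)$. The result is $S[x;T]\ge\log t_*$ for every $x$.

This bound can be very accurate. By Eq. (6) and $w_t\le1$,

$$0\le I(t)-Q\le\int dy\,e^y\,[-\log q(t;y)-1+q(t;y)].$$

Let $b=(y+t/2)/\sqrt t$. The bracket is at most $(1-q)^2\le e^{-b^2}/4$ for $b\ge0$, and at most $2+b^2$ for $b<0$. The integral is therefore at most $\frac14\sqrt{\pi t}\,e^{-t/4}+(2+2/t)e^{-t/2}$. For $t\ge1$ this is below $C_0e^{-t/8}$, with $C_0$ an absolute constant.

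Suppose now that $1\le t_0\le Te^{-\widehat\varphi Q-1}$ and $\epsilon\equiv C_0\widehat\varphi\,e^{-t_0/8}\le1$. Then

$$\log T-\widehat\varphi\,Q(T)-\epsilon\ \le\ S(T)\ \le\ \log T-\widehat\varphi\,Q(T). \tag{12}$$

The upper bound follows from the choice $x\equiv1$ and needs no hypothesis. For the lower bound, take $t_*=Te^{-\widehat\varphi Q-\epsilon}\ge t_0$. On $[t_*,T]$ we have $\widehat\varphi I\le\log(T/t_*)$, so Eq. (11) applies.

*Forbidden distances.* For any $a,\alpha>0$,

$$\widehat\varphi\,w_T(-a)\Big[1-e^{-a}-\sqrt{\pi\alpha/2}\Big]>\log\Big(1+\frac T\alpha\Big)\quad\Longrightarrow\quad S(T)=-\infty. \tag{13}$$

To see this, take $x=1$ for $t<m\alpha$ and $x=m$ otherwise. Equations (4) and (2), with $\log z\le z-1$, give

$$mS[x;T]\le m\log(m\alpha)+\log\Big(1+\frac T\alpha\Big)-\widehat\varphi\int dy\,e^yw_{T-m\alpha}(y)\,[1-q(m\alpha;y)^m].$$

As $m\to0$, $q(m\alpha;y)^m\to e^{-y^2/2\alpha}$ for $y<0$. Restrict the integral to $(-a,0)$ and use the monotonicity of $w_T$. Under the hypothesis of Eq. (13), $\limsup_{m\to0}mS[x;T]<0$, which proves the claim.

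### C. Yielding

Define

$$A(T)=\frac T2\int dw(y)\,e^y\,\frac{q'(T;y)}{q(T;y)} .$$

We differentiate Eq. (4) at fixed $x$ and use Eq. (3). The term $xf'^2$ is nonnegative. The remaining terms combine as $e^y(f''+f')=(e^yf')'$ and can be integrated by parts. Equation (9) removes the boundary terms and gives

$$\partial_TS[x;T]\ge\frac1{G(T)}-\frac{\widehat\varphi}2\int dw(y)\,e^yf'\big(T,y+\tfrac T2\big)\ge\frac{1-\widehat\varphi A(T)}{G(T)} . \tag{14}$$

Thus $S$ is nondecreasing on any interval where $\widehat\varphi A\le1$. Since $G\le T$, it is strictly increasing wherever it is finite and $\widehat\varphi A<1$.

By Eq. (7), $A$ differs from $TQ'$ by a remainder $R$, for which we claim

$$A(T)=TQ'(T)+R(T),\qquad 0\le R(T)\le Ce^{-T/8}\,\mathbb E\,e^{-|L-\xi_0|/2}. \tag{15}$$

The integrand of $2R$ is $Te^yq'(1-q)/q$. Let $b=(y+T/2)/\sqrt T$.

- For $b\ge0$ we have $(1-q)/q\le e^{-b^2/2}$, so the integrand is at most $\sqrt T\,e^{-T/4-y^2/T}$.
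- For $b<0$ we have $\Phi'(b)/\Phi(b)\le1+|b|$, so it is at most $(\sqrt T+|y|)e^y$, with $y<-T/2$.

Both expressions are at most $Ce^{-T/8-|y|/2}$, which proves Eq. (15).

Moreover, for $L\ge1$,

$$\mathbb E\,e^{-|L-\xi_0|/2}\le C\min(1,\,1/\gamma,\,1/L). \tag{16}$$

The bound $C/\gamma$ follows from Eq. (8), since $e^{|\xi|/2}K_0(|\xi|/2)$ has bounded integrals over unit intervals. For the bound $C/L$, the region $\xi<L/2$ contributes at most $e^{-L/4}$. In the other region $\rho(\xi)\le1/\xi\le2/L$, because $\rho$ is a decreasing probability density there.

## IV. Results

We now let $\widehat\varphi_g$ grow, after the limit $d\to\infty$. This is consistent, since the Kauzmann density grows as $\log d$ [11]. The sign $\simeq$ means that the ratio of the two sides tends to 1.

### A. Glass phase diagram

Define

$$\widehat\varphi_\pm=\log\Lambda\pm3\log\log\Lambda,$$

$$\widehat\varphi_Y(\gamma)=\frac{\sqrt{2/\Lambda}}{Y(g)},\qquad Y(g)=\max_r\,\mathbb E\,\Phi'(r+g^2\zeta^2),\qquad g=\frac{\gamma}{(8\Lambda)^{1/4}}, \tag{17}$$

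$$\gamma_J(\widehat\varphi)=\frac{\log(\widehat\varphi_g/\widehat\varphi)}{\sqrt\Lambda\ \operatorname{erfc}^{-1}(\log\Lambda/\widehat\varphi)} . \tag{18}$$

Fix $0<\delta<1/2$. From here on, $c$ and $C$ may depend on $\delta$. For all $\widehat\varphi_g$ above a threshold depending only on $\delta$, the entropy in Eq. (5) has the following properties.

1. **Yielding line.** For $\widehat\varphi\le\widehat\varphi_-$, a glass exists if $\widehat\varphi\ge(1+\delta)\widehat\varphi_Y(\gamma)$. For $\widehat\varphi\le\Lambda$, no glass exists if $\widehat\varphi\le(1-\delta)\widehat\varphi_Y(\gamma)$.

2. **No jamming below $\widehat\varphi_-$.** For $\widehat\varphi\le\widehat\varphi_-$ and every $\gamma$, any glass has $T\ge T_0=\Lambda/(10\log\Lambda)$. For all $T\ge T_0$,
$$S(T)=\log T-\widehat\varphi\,Q(T)+O\big(e^{-c\log^2\Lambda}\big)>0. \tag{19}$$

3. **No yielding above $\widehat\varphi_+$.** For $\widehat\varphi\ge\widehat\varphi_+$ and every $\gamma$, the distance $T_w=10\max(\Lambda,\log\widehat\varphi)$ is forbidden, and $S$ is nondecreasing beyond it. A glass therefore exists exactly when some $T<T_w$ is allowed.

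4. **Jamming line.** For $(1+\delta)\log\Lambda\le\widehat\varphi\le(1-\delta)\widehat\varphi_g$, a glass exists if $\gamma\le(1-\delta)\gamma_J$, and none exists if $\gamma\ge(1+\delta)\gamma_J$. For $\widehat\varphi>(1-\delta)\widehat\varphi_g$, a glass requires $\gamma\le C/\Lambda$. For $\widehat\varphi\ge(1+\delta)\widehat\varphi_g$ there is no glass.

By statements 2 and 3, the change from yielding to jamming takes place between $\widehat\varphi_-$ and $\widehat\varphi_+$:

$$\boxed{\ \widehat\varphi_c=\log\log\widehat\varphi_g+O(\log\log\log\widehat\varphi_g)\ } \tag{20}$$

The limiting forms of Eqs. (17) and (18) give the rest of the map.

| Boundary | Range | Location |
|---|---|---|
| Melting | $\gamma=0$ | $\widehat\varphi_m\simeq\sqrt{4\pi/\Lambda}$ |
| Shear yielding | $\Lambda^{-1/2}\ll\widehat\varphi\le\widehat\varphi_-$ | $\gamma_Y\simeq c_Y\,\widehat\varphi\,\Lambda^{3/4}$ |
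| Shear jamming | $\widehat\varphi=\beta\log\Lambda$, fixed $\beta>1$ | $\gamma_J\simeq\sqrt\Lambda/\operatorname{erfc}^{-1}(1/\beta)$ |
| Shear jamming | $\widehat\varphi=\widehat\varphi_g^{\,\theta}$, fixed $0<\theta<1$ | $\gamma_J\simeq(1-\theta)/\sqrt\theta$ |
| Isotropic jamming | $\gamma=0$ | $\widehat\varphi_J\simeq\widehat\varphi_g$ |

The constant is

$$c_Y=\frac{2^{1/4}}{2\pi}\max_r\int_0^\infty\frac{ds}{\sqrt s}\,e^{-(r+s)^2/2}. \tag{21}$$

The map has a sharp tip. By statements 1 and 4, the largest strain at which any glass exists is $\simeq c_Y\Lambda^{3/4}\log\Lambda$, and it is reached at $\widehat\varphi\simeq\widehat\varphi_c$. At any fixed multiple of $\widehat\varphi_c$ greater than one, the limiting strain is only of order $\Lambda^{1/2}$.

### B. Melting and shear yielding

We derive statements 1 and 2. Since $T\le T+\gamma^2\zeta^2$, Eq. (7) gives

$$TQ'(T)\le\mathbb E[D\psi(D)],\qquad D=T+\gamma^2\zeta^2. \tag{22}$$

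For $L\ge1$ we have $\sup_DD\psi(D)\le C\sqrt L$. If $\widehat\varphi<1/\Lambda$, it follows that $\widehat\varphi A\le C\widehat\varphi\sqrt{\Lambda+\log(1/\widehat\varphi)}\to0$, and Eq. (14) excludes a glass. We may therefore assume $1/\Lambda\le\widehat\varphi\le\Lambda$, so that $L\simeq\Lambda$.

*Statement 2.* Let $\widehat\varphi\le\widehat\varphi_-$. For $T\ge T_0$, Eq. (12) applies with $t_0=\log^2\Lambda/(10e)$, because $Q\le1$. This gives Eq. (19), which is positive because $\log T_0-\widehat\varphi_-\to\infty$.

For $T\le T_0$, we split the average in Eq. (7) at $D=L$. For $D\le L$ we have $\psi\le e^{-cL}$. For $D>L$ we use that the density $p$ of $\gamma^2\zeta^2$ is decreasing, so that $p(D-T)\le1/(D-T)\le2/L$. Hence $Q'\le3/L$. Equations (15) and (16) now give

$$\widehat\varphi A\le\log\Lambda\,\frac{3T_0+C}{L}<\frac12 .$$

So $S$ has no maximum below $T_0$.

*A uniform estimate.* The density of $g^2\zeta^2$ is at most $1/(g\sqrt{2\pi s})$. For any function $F$, it follows that

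$$|\mathbb EF(r+g^2\zeta^2)|\le\frac{C}{1+g}\big(\|F\|_1+\|F\|_\infty\big). \tag{23}$$

Consider $(1+g)\,\mathbb E\,\Phi'(r+g^2\zeta^2)$. Uniformly in $g$, it is Lipschitz in $r$, tends to zero as $|r|\to\infty$, and is bounded below at $r=0$. Its maximizer $r(g)$ is therefore bounded, and $c\le(1+g)Y(g)\le C$. Dominated convergence gives $gY(g)\to2^{-1/4}c_Y$ as $g\to\infty$. With $Y(0)=1/\sqrt{2\pi}$, this yields the first two rows of the table.

Now set $T=2L+\sqrt{8\Lambda}\,r$ and $D=2L+\sqrt{8\Lambda}\,v$, so that $v=r+g^2\zeta^2$. Then

$$D\psi(D)=\sqrt{\frac\Lambda2}\,\chi(v),\qquad \chi(v)=\sqrt{\frac D{4\pi\Lambda}}\;e^{-\Lambda v^2/D},$$

with $\chi=0$ for $D\le0$. As $\Lambda\to\infty$, $\chi\to\Phi'$ locally uniformly. Since $D\le3\Lambda(1+|v|)$, the function $\chi$ is dominated by $C\sqrt{1+|v|}\,e^{-v^2/[3(1+|v|)]}$. The convergence thus holds in both $L^1$ and $L^\infty$.

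*Absence of a glass.* By Eqs. (22) and (23), $TQ'\le[1+o(1)]\sqrt{\Lambda/2}\,Y(g)$, uniformly in $T$ and $\gamma$. By Eqs. (15) and (16), $R\le C/(1+\gamma)$, which is negligible in comparison. Hence

$$\sup_TA(T)\le\frac{1+o(1)}{\widehat\varphi_Y(\gamma)} .$$

If $\widehat\varphi\le(1-\delta)\widehat\varphi_Y$, Eq. (14) shows that $S$ is nondecreasing everywhere.

*Existence of a glass.* We have exactly $TQ'=\sqrt{\Lambda/2}\;\mathbb E[(T/D)\chi(v)]$. For bounded $r$, the factor $T/D$ is at most 1 on $v\ge r$ and tends to 1 locally uniformly. Equation (23) then gives

$$TQ'(T)=\sqrt{\Lambda/2}\,\big[\mathbb E\,\Phi'(r+g^2\zeta^2)+o(1)\,Y(g)\big].$$

Let $(1+\delta)\widehat\varphi_Y\le\widehat\varphi\le\widehat\varphi_-$. By the Lipschitz bound, $\widehat\varphi\,TQ'\ge1+\delta/2$ on an interval $|r-r(g)|\le c$. Across this interval, $\log T-\widehat\varphi Q$ decreases by at least $c/\sqrt\Lambda$. This is much larger than the error in Eq. (19), so $S$ has a barrier. Statement 1 follows.

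### C. Shear jamming

We derive statements 3 and 4. Here $\widehat\varphi\ge\widehat\varphi_+$, so $L\le\Lambda$.

*Statement 3.* We have $D\psi(D)\le\sqrt D\,e^{L/2-D/8}$. For $T\ge T_w$, Eqs. (15) and (22) give

$$\widehat\varphi A(T)\le C\sqrt{T_w}\;e^{T_w/10-T_w/8}\to0 .$$

Thus $S$ is nondecreasing beyond $T_w$.

Next, apply Eq. (13) at $T=T_w$, with $a=\Lambda$ and $\alpha=1/\log^2\Lambda$. For every $\gamma$,

$$w_{T_w}(-\Lambda)\ge q(10\Lambda;-2\Lambda)=1-O(e^{-c\Lambda}).$$

The left side of Eq. (13) is then at least $\widehat\varphi\,[1-C/\log\Lambda]$. For $\widehat\varphi\le\widehat\varphi_g$, the right side is $\log\Lambda+2\log\log\Lambda+O(1)$, which is smaller when $\widehat\varphi\ge\widehat\varphi_+$. For $\widehat\varphi>\widehat\varphi_g$, the right side is only $O(\log\log\widehat\varphi)$. In both cases $T_w$ is forbidden.

It remains to decide whether some $T<T_w$ is allowed. For $L>0$ we have $w_T(-a)\ge w(-a)$, so one lower bound on $w(-a)$ can forbid all these distances together. We distinguish three ranges of density.

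*Low densities, $(1+\delta)\log\Lambda\le\widehat\varphi\le e^{\log^2\Lambda}$.* Here $L\simeq\Lambda$. Let $z=\operatorname{erfc}^{-1}(\log\Lambda/\widehat\varphi)\ge c$. We use two elementary facts:

- $\mathbb P(\gamma^2\zeta^2\ge2u)=\operatorname{erfc}(\sqrt u/\gamma)$.
- Since $e^{z^2}\operatorname{erfc}z$ decreases, a fixed relative change in $z\ge c$ changes $\operatorname{erfc}z$ by a factor bounded away from 1.

If $\gamma\le(1-\delta)\gamma_J$, take $T=\delta L$. Then

$$Q(T)\le\mathbb P\big(\gamma^2\zeta^2\ge2(1-\delta)L\big)+\int_0^{(2-\delta)L}\psi\le\operatorname{erfc}\big[(1+\tfrac\delta2)z\big]+e^{-cL}.$$

Hence $\widehat\varphi Q\le(1-c_1)\log\Lambda$ for some $c_1>0$. Equation (12) applies with $t_0=\Lambda^{c_1/2}$, so $T$ is allowed.

If $\gamma\ge(1+\delta)\gamma_J$, take $a=\log\Lambda$ and $\alpha=1/\log^2\Lambda$. Then

$$w(-a)\ge\mathbb P\big(\gamma^2\zeta^2\ge2(1+\delta)L\big)\,q\big(2(1+\delta)L;-L-a\big)\ge[1-o(1)]\operatorname{erfc}\big[(1-\tfrac\delta4)z\big].$$

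The left side of Eq. (13) exceeds $(1+c)\log\Lambda$. The right side is at most $[1+o(1)]\log\Lambda$ for $T\le T_w$. All these distances are forbidden.

*Intermediate densities, $e^{\log^2\Lambda}\le\widehat\varphi\le(1-\delta)\widehat\varphi_g$.* Now $L\ge\delta$ and $z^2\simeq\log\widehat\varphi$. Since $\delta$ is arbitrary, we may replace $\gamma_J$ by the equivalent expression

$$\bar\gamma=\frac L{\sqrt{\Lambda\log\widehat\varphi}}=\frac1{\sqrt{\mu(\mu+1)}},\qquad \mu=\frac{\log\widehat\varphi}L .$$

If $\gamma\le(1-\delta)\bar\gamma$, set $\nu=(1+\delta)\mu$ and $T=(1+\nu)^{-2}$. Then $\gamma^2\nu(\nu+1)\le(1-\delta^2)^2$. For $u\le T$, Markov's inequality in Eq. (1) gives

$$w_u(y)\le e^{-\nu(L-y)}\,\frac{e^{\nu(\nu+1)u/2}}{\sqrt{1-\gamma^2\nu(\nu+1)}}\le C\,\widehat\varphi^{-1-\delta}e^{\nu y}.$$

For $t\in[T/2,T]$, the product $(1+\nu)\sqrt t$ lies in $[2^{-1/2},1]$. Using $q(t;y)\ge\Phi(y/\sqrt t)$ and rescaling $y$ by $\sqrt t\le1$, we get $I(t)\le C\widehat\varphi^{-1-\delta}$. Equation (11) then holds with $t_*=T/2$, so $T$ is allowed.

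If $\gamma\ge(1+\delta)\bar\gamma$, it suffices by monotonicity of $w$ to treat equality. The number $\mu'=\kappa-1/2$ solves $\mu'(\mu'+1)=1/\gamma^2$, so $\mu'\le\mu/(1+\delta)$. Take $a=1/\Lambda$ and $\alpha=\Lambda^{-3}$. We have

$$\mu'a\le C,\qquad \gamma\le2\sqrt\Lambda,\qquad \kappa(L+2a)\le C\Lambda .$$

Equation (8) and $K_0(u)\ge ce^{-u}/\sqrt{1+u}$ give

$$w(-a)\ge a\,\rho(L+2a)\ge c\,\Lambda^{-2}\,\widehat\varphi^{-1/(1+\delta)} .$$

The left side of Eq. (13) is at least $c\Lambda^{-3}\widehat\varphi^{\,\delta/(1+\delta)}$, which grows faster than any power of $\Lambda$. The right side is $O(\log\Lambda)$. All $T\le T_w$ are forbidden.

*High densities, $\widehat\varphi>(1-\delta)\widehat\varphi_g$.* At fixed $\widehat\varphi_g$, the left side of Eq. (13) increases with $\widehat\varphi$. The last estimate, taken at $(1-\delta)\widehat\varphi_g$, therefore excludes a glass for $\gamma\ge C/\Lambda$ up to $\widehat\varphi=(1+\delta)\widehat\varphi_g$.

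Above that density, take $a=\log(1+\delta)$ and $\alpha=a^2/100$. Then $w_T(-a)\ge1/2$ for all $T$ and $\gamma$, and Eq. (13) forbids every $T\le T_w$. This completes statement 4.

### D. Dependence of the critical density on the preparation

We now compare Eq. (20) with the RS prediction. The RS jamming line of Ref. [5] is defined by $H=H'=0$, where in our variables

$$2H(T)=T-\widehat\varphi\,\widetilde Q(T),\qquad \widetilde Q(T)=\frac12\int_{-\infty}^0dy\,y^2e^y\,w_T(y).$$

The RS critical point is the end of this line, where $H''=0$ as well. We show that its density satisfies

$$\widehat\varphi_c^{\rm RS}\simeq2\log\widehat\varphi_g . \tag{24}$$

Write $\widetilde Q(T)=\mathbb P(\tau\le T+\gamma^2\zeta^2)$. Here $\tau$ is independent of $\zeta$ and has distribution function $D\mapsto\mathbb E\,q(D;-L-\Gamma)$, where $\Gamma>0$ has density $\Gamma^2e^{-\Gamma}/2$.

*There is no solution for $\widehat\varphi\le(2-\delta)\Lambda$.* Let $T_1=(2-\delta/2)L$, so that $T_1>\widehat\varphi+1$. For $b\ge L$ and $D\le T_1$,

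$$\partial_Dq(D;-b)=\frac{b+D/2}{2D^{3/2}}\,\Phi'\Big(\frac{b-D/2}{\sqrt D}\Big)\le e^{-cL}.$$

The density of $\tau$ is thus at most $e^{-cL}$ below $T_1$.

A solution would have $\widetilde Q=T/\widehat\varphi$ and $\widetilde Q'=1/\widehat\varphi$, and in particular $T\le\widehat\varphi<T_1$. At $\gamma=0$ this contradicts the density bound. For $\gamma>0$, the density $p$ of $\gamma^2\zeta^2$ decreases, so $\mathbb P(\gamma^2\zeta^2<s)\ge sp(s)$. Therefore

$$1-\widetilde Q\ge(T_1-T)\,\mathbb E\big[p(\tau-T);\,\tau>T_1\big]\ge(T_1-T)\big(\widetilde Q'-e^{-cL}\big).$$

Multiplying by $\widehat\varphi$ gives $\widehat\varphi\ge T_1-\widehat\varphi\,T_1e^{-cL}$, a contradiction.

*There is a solution for every $(2+\delta)\Lambda\le\widehat\varphi\le\widehat\varphi_g/2$.* Let $T_2=(2+\delta/2)\Lambda$. Since $\widetilde Q(T_2)\to1$ uniformly in $\gamma$, we have $H(T_2)<0$ at all strains.

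At $\gamma=0$, $H(1/\widehat\varphi_g)>0$, because there $\widetilde Q\le q(1/\widehat\varphi_g;-\log2)\le e^{-c\widehat\varphi_g}$. As $\gamma\to\infty$, $\widetilde Q(0)\to1$, and $H$ becomes negative on all of $[0,T_2]$. By continuity, $\max_{[0,T_2]}H=0$ at some $\gamma>0$. At that strain $H(0)<0$, so the maximum is interior and $H=H'=0$. This proves Eq. (24).

Consequently, at densities between about $\log\Lambda$ and $2\Lambda$, the glass shear jams although the RS equations have no jamming solution. On the yielding side, by contrast, the RS entropy lies between the two bounds of Eq. (12), and so it is correct up to the error in Eq. (19).

The origin of the difference can be read from Eq. (12). A glass with a large cage behaves as a liquid of density $\widehat\varphi Q$ confined to a region of squared size $T$. Such a liquid runs out of configurations at $\widehat\varphi Q\approx\log T$, whereas RS places this limit at $\widehat\varphi Q\approx T$. Yielding occurs at $T\simeq2\Lambda$ with $Q\simeq1$ near the tip of the map. The two conditions then give Eqs. (20) and (24), respectively.

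## V. Conclusions and perspectives

We have determined the stability map of deeply annealed hard sphere glasses to leading order, allowing for any degree of replica symmetry breaking. The boundary consists of the yielding line in Eq. (17) and the jamming line in Eq. (18), which join in a sharp tip at $\widehat\varphi_c\simeq\log\log\widehat\varphi_g$. The criteria (11), (13) and (14) hold at any $\widehat\varphi_g$ and involve only Gaussian integrals. They can be used to bracket the map at moderate densities without solving the RSB equations.

Equations (20) and (24) show that $\widehat\varphi_c$ is unbounded, both with and without RSB. This does not conflict with the numerical data of Ref. [5], which concern $\widehat\varphi_g$ of order ten, but the maximum found there cannot be global. The argument that steady flow exists at every density below $\widehat\varphi_c(\widehat\varphi_g)$ would now give flow at all scaled densities. Either there is no finite limiting density for flow, or the loss of the Franz-Parisi barrier does not imply flow. The dynamical equations under shear [18] could decide between these possibilities.

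Several questions remain open. The asymptotic formulas converge slowly and are not quantitative at $\widehat\varphi_g\approx10$. We have not resolved the boundary inside the window $[\widehat\varphi_-,\widehat\varphi_+]$, so we cannot say whether the tip is locally a cusp. We have not excluded several glassy maxima inside the stable region; our boundary is where the last one is lost. Finally, the theory describes restricted equilibrium. It says nothing about the time needed to reach that equilibrium, and it neglects the single-particle hopping studied in Ref. [19].
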